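\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{direction}[theorem]{Direction}
\newtheorem*{modelLD}{Model LD}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\tpi}{\pi^{\star}}
\newcommand{\hpi}{\hat{\pi}}
\newcommand{\lss}{\hat{\pi}_{\mathrm{LSS}}}
\newcommand{\nn}{\hat{\pi}_{\mathrm{NN}}}
\newcommand{\tZ}{\tilde{Z}}
\newcommand{\ind}[1]{\mathbf{1}_{[#1]}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

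\title{Geometric planted matchings, one point at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\subsection*{Abstract}

Take $n$ random points in $\R^d$, displace them by noise of scale $\sigma$, and shuffle their
labels. Schwengber and Oliveira proved, under mild assumptions, that every estimator of the
shuffle makes at least of order $(n^2\sigma^d)\wedge n$ mistakes on average. We give a one-page
proof of their theorem from first principles, with better constants. The main observation is that
\emph{each} point with a close neighbor is mismatched with probability bounded below, however many
other points have the same neighbor. Nearest-neighbor distances also give a short proof of the
companion upper bound for the least sum of squares estimator. That proof enumerates no cycles, and
it needs only $d+2$ moments of the noise in place of sub-Gaussian tails.

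\section{Introduction}

In the geometric planted matching model one observes i.i.d.\ initial positions
$X_1,\dots,X_n\in\R^d$ together with the final positions
\begin{equation}\label{eq:model}
  Y_i = X_{\tpi(i)} + Z_i, \quad i\in[n].
\end{equation}
The perturbations $Z_i$ are i.i.d., the permutation $\tpi$ is uniform on $S_n$, and $(X_i)$,
$(Z_i)$ and $\tpi$ are independent. The task is to estimate $\tpi$. It arises when identical
particles have to be followed from one image to the next \cite{CKKVZ10}, and when the records of
two noisy databases have to be linked.

For Gaussian positions and noise, Kunisky and Niles-Weed \cite{KNW22} analyzed the maximum
likelihood estimator, and Wang, Wu, Xu and Yolou \cite{WWXY22} proved limits valid for all
estimators. Collier and Dalalyan \cite{CD16} studied a related model with deterministic positions.
Schwengber and Oliveira \cite{SO24} removed the Gaussian assumptions and found the minimax rate in
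fixed dimension. Later work treats the posterior in dimension one \cite{FWY26}, an all-or-nothing
transition in high dimension \cite{WYFM26}, and a Poisson version of the model, for which Woo
\cite{Woo26} derives error lower bounds from the conditional entropy of the matching.

This paper concerns the general minimax lower bound of \cite{SO24}. The only earlier proof we know
is the original one, which has three parts. It builds a large matching of close pairs of initial
positions, using a packing of balls and a count of the balls that receive exactly two points. It
applies Assouad's lemma to the hypercube of permutations generated by these pairs. Finally, it
passes from the worst-case risk to the average risk by a randomization argument on the symmetric
group. We show that all three parts can be dispensed with. It is enough to run one two-point test
and to estimate the probability that one point has a close neighbor.

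\subsection{Main results}

An \emph{estimator} is a measurable function $\hpi\in S_n$ of $X_1,\dots,X_n,Y_1,\dots,Y_n$.
(Randomized estimators are covered by conditioning on their randomness.) Its number of mistakes is
\[
  d_H(\hpi,\tpi)=\sum_{i=1}^n \ind{\hpi(i)\neq\tpi(i)}.
\]
The following assumptions are exactly those of \cite{SO24}.

\begin{modelLD}
There are a norm $\|\cdot\|$ on $\R^d$ and constants $R,\gamma>0$ and $\beta\ge\log 2$ such that
the following hold in \eqref{eq:model}, with $B=\{x:\|x\|<R\}$.
\begin{enumerate}[(a)]
\item The law $\cP$ of $X_1$ satisfies:
  \begin{enumerate}[(i)]
  \item $\cP(B)\ge\gamma$;
  \item $\cP$ has a density $f$ with $\esssup_B f\le e^{\beta d}\essinf_B f$.
  \end{enumerate}
\item $Z_i=\sigma\tZ_i$, where $\sigma>0$ and $\tZ_i$ has law $\cQ$. Writing $\cQ(v)$ for the law
  of $\tZ_1+v$ and
  \begin{equation}\label{eq:t}
    t(v):=1-\|\cQ(v)\otimes\cQ(-v)-\cQ\otimes\cQ\|_{TV},
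  \end{equation}
  we have $t(v)\ge e^{-\beta d}$ whenever $\|v\|<R$.
\end{enumerate}
\end{modelLD}

\begin{theorem}[Minimax lower bound (proof in \S\ref{sub:minimax})]\label{thm:lb}
In Model LD, for every $n\ge2$ and every estimator $\hpi$,
\[
  \E\, d_H(\hpi,\tpi)\ \ge\ \frac{\gamma^2}{8}\,e^{-3\beta d}\left((n^2\sigma^d)\wedge n\right).
\]
\end{theorem}

This contains Theorem 1.1 of \cite{SO24}, which has $n\ge3$ and the smaller constant
$\frac{\gamma^2}{32}e^{-7\beta d}$.

To explain the proof, call $a\in[n]$ \emph{non-isolated} if $\|X_a-X_b\|<\sigma R$ for some
$b\ne a$. We attach each mistake to an initial position $X_a$, rather than to an observation
$Y_i$. The neighbor $b$ can then be chosen without looking at $\tpi$. So the transposition
$(a~b)$ splits $S_n$ into pairs of equally likely permutations, and the two members of each pair
are hard to tell apart. This bounds the probability of a mistake at $a$ \emph{alone}
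(Lemma~\ref{lem:swap}). Bounds of this kind can be added over $a$ whether or not the pairs
$\{a,b\}$ overlap, which is why no matching is needed. What remains is the following estimate.

\begin{lemma}[Non-isolated vertices (proof in \S\ref{sub:nonisolated})]\label{lem:neighbor}
If (a) holds, then for every $n\ge2$, $\sigma>0$ and $a\in[n]$,
\[
  \PP(a\text{ is non-isolated})\ \ge\ \frac{\gamma^2}{4}\,e^{-2\beta d}
  \left((n\sigma^d)\wedge1\right).
\]
\end{lemma}

\begin{remark}
The idea that close initial positions get confused, and its measurement through \eqref{eq:t}, are
taken from \cite{SO24}. The two-point test is Le Cam's. Averaging such a test over a prior, one
coordinate at a time, is also how Assouad's lemma is proved \cite[Chapter 2]{Tsy09}, and
reductions to a single vertex are familiar in community detection \cite{ZZ16}. In a camera-pose
model, \cite[Theorem A7]{BCS26} tests one close pair in order to rule out exact recovery. Our
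contribution is to apply the test at every non-isolated point, directly under the uniform prior on
$S_n$.
\end{remark}

\begin{remark}
Assumption (a)(ii) shortens the proof of Lemma~\ref{lem:neighbor}, but it is not necessary.
Appendix~\ref{app:density} shows that Theorem~\ref{thm:lb} holds without it, with the same
constant.
\end{remark}

The positive results of \cite{SO24} concern the \emph{least sum of squares} estimator
\cite{CD16,KNW22}, that is, any
\[
  \lss\in\operatorname*{arg\,min}_{\pi\in S_n}\sum_{i=1}^n\|Y_i-X_{\pi(i)}\|_2^2 .
\]
Both \cite{KNW22} and \cite{SO24} control it by a union bound over augmenting cycles of all
lengths. We replace that step by one deterministic inequality for nearest-neighbor distances.

\begin{theorem}[LSS error upper bound (proof in \S\ref{sub:lss})]\label{thm:ub}
In \eqref{eq:model}, let $n\ge2$, let $X_1$ have a bounded density $f$, and let
$Z_i=\sigma\tZ_i$. If $\E\|\tZ_1\|_2^{d+2}\le m^{d+2}$ with $0<m<\infty$, then
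\begin{equation}\label{eq:ub}
  \E\, d_H(\lss,\tpi)\ \le\ 5\rho_d\|f\|_\infty\,(\sqrt5\,m)^d\,n^2\sigma^d,
\end{equation}
where $\rho_d$ is the volume of the Euclidean unit ball. In particular, if
$\|f\|_\infty\le e^{\beta d}$ and $\|\tZ_1\|_{\psi_2}\le K_\cQ$, then
\begin{equation}\label{eq:ubsg}
  \E\, d_H(\lss,\tpi)\ \le\ (3K^dn^2\sigma^d)\wedge n,\qquad K=125\,K_\cQ\,e^{\beta}.
\end{equation}
\end{theorem}

\begin{remark}
Inequality \eqref{eq:ubsg} is the low-dimensional upper bound of \cite{SO24}, without the
assumption that the noise is centered. There $K$ is stated as a constant multiple of
$K_\cQ^2e^{2\beta}$, which follows from \eqref{eq:ubsg} when $K_\cQ e^\beta\ge1$. The computation
in \cite{SO24} itself yields a multiple of $K_\cQ e^\beta$. This is the form that stays unchanged
when a scale factor is moved between $\sigma$ and $\tZ_1$.
\end{remark}

We do not revisit the high-dimensional theorems of \cite{SO24}, its lower bounds in probability,
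or its estimate on the size of the largest matching.

\subsection{Organization}

Section~\ref{sec:example} derives the minimax rate in fixed dimension from our bounds.
Section~\ref{sec:lower} is the whole proof of Theorem~\ref{thm:lb}, and it depends on no other
section or outside result. Section~\ref{sec:upper} proves the upper bounds, and
Section~\ref{sec:future} raises two questions. The appendix removes assumption (a)(ii).

\subsection{Notation}

We write $[n]=\{1,\dots,n\}$, and $\wedge$ and $\vee$ for minimum and maximum. The Euclidean norm
is $\|\cdot\|_2$, Lebesgue measure is $\Vol$, and $B(y,r)=\{x:\|x-y\|<r\}$. Total variation is
normalized as $\|P-P'\|_{TV}=\sup_A|P(A)-P'(A)|$. The sub-Gaussian norm $\|V\|_{\psi_2}$ of a
random vector is the infimum of the $L>0$ such that $\E\exp(\langle V,u\rangle^2/L^2)\le2$ for all
$u$ with $\|u\|_2=1$.

\section{An example in the low-dimensional regime}\label{sec:example}

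The next proposition recovers the fixed-dimension rate of \cite{SO24}. Its last sentence partly
answers the question, raised there, of which tail assumptions make $\lss$ optimal.

\begin{proposition}[Fixed dimension, continuous initial positions]\label{prop:fixed}
Fix $d$, a law $\cP$ with a bounded continuous density, and a law $\cQ$ with a density and a
finite $d$-th moment. Then, uniformly in $n\ge2$ and $\sigma>0$,
\[
  \inf_{\hpi}\E\,d_H(\hpi,\tpi)=\Theta\left((n^2\sigma^d)\wedge n\right).
\]
If $\cQ$ has a finite $(d+2)$-th moment, then $\lss$ attains this rate.
\end{proposition}

\begin{proof}
Translate all positions so that $f(0)>0$. For small $R$ we have $f(0)/2\le f\le2f(0)$ on $B$, so
(a) holds with $\gamma=\cP(B)>0$ and $\beta=\log4$. Translation is continuous in $L^1$, hence
\[
  1-t(v)\le\|\cQ(v)-\cQ\|_{TV}+\|\cQ(-v)-\cQ\|_{TV}\longrightarrow0\quad\text{as }v\to0 .
\]
So (b) also holds once $R$ is small enough, and Theorem~\ref{thm:lb} gives the lower bound. The
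upper bounds follow from Proposition~\ref{prop:nn} below, Theorem~\ref{thm:ub}, and $d_H\le n$.
\end{proof}

\section{Lower bounds via non-isolated vertices in random geometric graphs}\label{sec:lower}

Fix an estimator $\hpi$. For $a\in[n]$, let
\[
  F_a=\{\hpi^{-1}(a)\neq(\tpi)^{-1}(a)\}
\]
be the event that $X_a$ is assigned to the wrong observation. For $a=\tpi(i)$, this happens
exactly when $\hpi(i)\ne\tpi(i)$. Therefore
\begin{equation}\label{eq:count}
  d_H(\hpi,\tpi)=\sum_{a=1}^n\mathbf 1_{F_a}.
\end{equation}

\subsection{A general lower bound}

\begin{lemma}\label{lem:swap}
Let the initial positions be fixed points $x_1,\dots,x_n$, and let $\tpi$ and the noise be random
as before. Then for any $a\ne b$,
\[
  \PP(F_a)\ \ge\ \frac12\,t\!\left(\frac{x_b-x_a}{\sigma}\right).
\]
\end{lemma}

\begin{proof}
Write $\PP_\pi$ for the law of $(Y_1,\dots,Y_n)$ given $\tpi=\pi$, and put $v=(x_b-x_a)/\sigma$.
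Fix $\pi$, and let $i=\pi^{-1}(a)$, $j=\pi^{-1}(b)$ and $\pi'=(a~b)\circ\pi$. The product measures
$\PP_\pi$ and $\PP_{\pi'}$ agree in all coordinates except $i$ and $j$. The pair
\[
  \left(\frac{Y_i-x_a}{\sigma},\ \frac{Y_j-x_b}{\sigma}\right)
\]
has law $\cQ\otimes\cQ$ under $\PP_\pi$, and law $\cQ(v)\otimes\cQ(-v)$ under $\PP_{\pi'}$. Hence
$\|\PP_\pi-\PP_{\pi'}\|_{TV}=1-t(v)$.

Let $A=\{\hpi(i)=a\}$. If $\tpi=\pi$, then $F_a$ occurs on $A^c$. If $\tpi=\pi'$, then $F_a$
occurs on $A$, because now $(\tpi)^{-1}(a)=j\neq i$. So
\[
  \PP(F_a\mid\tpi=\pi)+\PP(F_a\mid\tpi=\pi')\ \ge\ 1-\PP_\pi(A)+\PP_{\pi'}(A)\ \ge\ t(v).
\]
Average over $\pi\in S_n$. Since $\pi\mapsto\pi'$ is a bijection of $S_n$, both terms on the left
average to $\PP(F_a)$.
\end{proof}

\subsection{Non-isolated vertices}\label{sub:nonisolated}

\begin{proof}[Proof of Lemma~\ref{lem:neighbor}]
Put $s=(\sigma\wedge1)/2$. For $x\in B$, shrink $B$ towards $x$ by the factor $s$:
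\[
  B_x=\{x+s(y-x):y\in B\}.
\]
Every point of $B_x$ is at distance less than $2sR\le\sigma R$ from $x$. Also $B_x\subseteq B$ by
convexity, and $\Vol(B_x)=s^d\Vol(B)$. So assumption (a) and $e^\beta\ge2$ give
\[
  \cP(B_x)\ \ge\ e^{-\beta d}s^d\,\cP(B)\ \ge\ \gamma e^{-2\beta d}(\sigma^d\wedge1)=:p .
\]
Given $X_a=x\in B$, the other $n-1$ points all miss $B_x$ with probability at most
$(1-p)^{n-1}\le 1/(1+(n-1)p)$. Using $u/(1+u)\ge(u\wedge1)/2$ and $n-1\ge n/2$, we get
\[
  \PP(a\text{ is non-isolated})\ \ge\ \gamma\,\frac{(n-1)p}{1+(n-1)p}
  \ \ge\ \frac\gamma4\left((np)\wedge1\right)
  \ \ge\ \frac{\gamma^2}{4}e^{-2\beta d}\left((n\sigma^d)\wedge1\right).
\]
The last step uses $\gamma e^{-2\beta d}\le1$.
\end{proof}

\subsection{Minimax lower bound}\label{sub:minimax}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Condition on $X_1,\dots,X_n$. If $a$ is non-isolated, some $b\neq a$ has
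$\|(X_b-X_a)/\sigma\|<R$. Lemma~\ref{lem:swap} and assumption (b) then give
$\PP(F_a\mid X_1,\dots,X_n)\ge e^{-\beta d}/2$. By \eqref{eq:count} and Lemma~\ref{lem:neighbor},
\[
  \E\,d_H(\hpi,\tpi)\ \ge\ \frac{e^{-\beta d}}2\sum_{a=1}^n\PP(a\text{ is non-isolated})
  \ \ge\ \frac{\gamma^2}{8}e^{-3\beta d}\left((n^2\sigma^d)\wedge n\right).\qedhere
\]
\end{proof}

\section{Upper bounds}\label{sec:upper}

In this section $X_1$ has a bounded density $f$, and
\[
  D_i=\min_{b\ne\tpi(i)}\|X_b-X_{\tpi(i)}\|_2 .
\]
The initial positions are independent of $\tpi$ and of the noise. So if $W_i\ge0$ is a function of
$Z_i$, a union bound over $b$ gives
\begin{equation}\label{eq:union}
  \PP(D_i\le W_i\mid Z_i)\ \le\ n\rho_d\|f\|_\infty W_i^d .
\end{equation}

\subsection{Least sum of squares}\label{sub:lss}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
Let $S=\{i:\lss(i)\ne\tpi(i)\}$. Comparing the costs of $\lss$ and $\tpi$, and cancelling the
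terms outside $S$, gives $\sum_{i\in S}\|Y_i-X_{\lss(i)}\|_2^2\le\sum_{i\in S}\|Z_i\|_2^2$. For
$i\in S$ the triangle inequality gives $D_i\le\|Z_i\|_2+\|Y_i-X_{\lss(i)}\|_2$. Since
$(u+w)^2\le2u^2+2w^2$, it follows that
\[
  \sum_{i\in S}D_i^2\ \le\ 4\sum_{i\in S}\|Z_i\|_2^2 .
\]
Define $W_i>0$ by $W_i^2=\sigma^2m^2+4\|Z_i\|_2^2$. Then
\[
  \sigma^2m^2\,|S|\ \le\ \sum_{i\in S}(W_i^2-D_i^2)\ \le\ \sum_{i=1}^nW_i^2\,\ind{D_i\le W_i}.
\]
By \eqref{eq:union}, the right side has expectation at most $n^2\rho_d\|f\|_\infty\E W_1^{d+2}$.
Minkowski's inequality in $L^{(d+2)/2}$ gives $\E W_1^{d+2}\le(5\sigma^2m^2)^{(d+2)/2}$. Dividing
by $\sigma^2m^2$ proves \eqref{eq:ub}.

For \eqref{eq:ubsg} it remains to bound $m$ and $\rho_d$. Let $q=d+2\le3d$. The inequality
$y^{q/2}\le(q/(2e))^{q/2}e^y$ for $y\ge0$ shows that
$\E|\langle\tZ_1,u\rangle|^q\le2(q/(2e))^{q/2}K_\cQ^q$ for every unit vector $u$. The Euclidean
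unit sphere has a $\frac12$-net $\mathcal N$ with at most $5^d$ points
\cite[Corollary 4.2.13]{Ver18}, and $\|z\|_2\le2\max_{u\in\mathcal N}|\langle z,u\rangle|$ for all
$z$. Hence
\[
  \E\|\tZ_1\|_2^q\ \le\ 2^q\cdot5^d\cdot2\left(\frac q{2e}\right)^{q/2}K_\cQ^q
  \ \le\ \left(8K_\cQ\sqrt d\right)^q,
\]
and we may take $m=8K_\cQ\sqrt d$. The standard Gaussian measure of the Euclidean ball of radius
$\sqrt d$ is at most one, so $\rho_d\le(2\pi e/d)^{d/2}$. As $8\sqrt{10\pi e}<75$, the constant in
\eqref{eq:ub} is at most $5(75K_\cQ e^\beta)^d\le3(125K_\cQ e^\beta)^d$. The bound $d_H\le n$ is
trivial.
\end{proof}

\subsection{Nearest neighbor}

For completeness we bound a variant of the greedy rule of \cite{KNW22,SO24}, which needs only $d$
moments. Each $Y_i$ claims a nearest initial position. Each claimed position is given to one of
its claimants, and the result is completed arbitrarily to a permutation $\nn$. The same completion
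step appears in \cite{WYFM26}.

\begin{proposition}\label{prop:nn}
For all $n\ge2$, we have
$\E\,d_H(\nn,\tpi)\le2^{d+1}\rho_d\|f\|_\infty\,\E\|\tZ_1\|_2^d\;n^2\sigma^d$.
\end{proposition}

\begin{proof}
Call $i$ \emph{bad} if $D_i\le2\|Z_i\|_2$. An index $i$ that is not bad claims $X_{\tpi(i)}$. It
is mismatched only if this position goes to another claimant $j$. Such a $j$ has claimed the wrong
position, so it is bad, and it determines $i$. Thus $d_H(\nn,\tpi)$ is at most twice the number of
bad indices. Now apply \eqref{eq:union} with $W_i=2\|Z_i\|_2$.
\end{proof}

\section{Future work}\label{sec:future}

\begin{direction}
In Proposition~\ref{prop:fixed}, the minimax rate is attained with $d$ moments of the noise, while
our analysis of $\lss$ uses $d+2$. Do $d$ moments suffice for $\lss$?
\end{direction}

\begin{direction}
Lemma~\ref{lem:swap} says nothing about the joint behavior of the events $F_a$. Can the lower
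bounds in probability of \cite{SO24} also be obtained without constructing disjoint pairs?
\end{direction}

\appendix

\section{Removing the density assumption}\label{app:density}

The probability that a point is isolated is an expected missing mass in a metric space, which
Berend and Kontorovich \cite{BK12} bound by covering numbers for arbitrary laws. The argument
below is in the same spirit, with an integral over all centers in place of a cover.

\begin{proposition}
Lemma~\ref{lem:neighbor}, and hence Theorem~\ref{thm:lb}, hold without assumption (a)(ii).
\end{proposition}

\begin{proof}
Put $k=n-1$, $r=\sigma R/2$, $V=\Vol(B(0,r))$, $C_y=B\cap B(y,r)$ and $\mu(y)=\cP(C_y)$. Then
$\int\mu\,dy=V\cP(B)$, and $\mu$ vanishes outside $B'=B(0,R+r)$, which has volume
$V(1+2/\sigma)^d$.

Consider the set of $y$ for which $C_y$ contains $X_a$ and some $X_b$ with $b\ne a$. This set has
volume at most $V$, and it is empty unless $a$ is non-isolated. By Fubini's theorem and the
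Cauchy--Schwarz inequality,
\begin{align*}
  V\,\PP(a\text{ is non-isolated})
  &\ \ge\ \int_{B'}\mu\left(1-(1-\mu)^k\right)dy
  \ \ge\ \int_{B'}\frac{k\mu^2}{1+k\mu}\,dy\\
  &\ \ge\ \frac{k\left(\int_{B'}\mu\,dy\right)^2}{\int_{B'}(1+k\mu)\,dy}
  \ \ge\ \frac{Vk\gamma^2}{(1+2/\sigma)^d+k}.
\end{align*}
The last denominator is at most $2\cdot3^d(n\vee\sigma^{-d})$, and $k\ge n/2$. So the probability
is at least $\frac{\gamma^2}{4}3^{-d}((n\sigma^d)\wedge1)$. This suffices, since $3\le e^{2\beta}$.
\end{proof}

\end{document}
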